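\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\WL}{W^{\circ}_{\cL}}
\newcommand{\DL}{{}_{\cL}\cD_{\cL}}
\newcommand{\DO}{{}_{\cL}\cD^{\circ}_{\cL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pt}{\mathrm{pt}}
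\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Homb}{\mathrm{Hom}^{\bullet}}
\newcommand{\Endb}{\mathrm{End}^{\bullet}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\D}{\Delta}
\newcommand{\nb}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\isom}{\xrightarrow{\sim}}

\title{A short proof of endoscopy for mixed Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig and Yun identified the neutral block of a mixed monodromic Hecke category, as a monoidal category, with the mixed Hecke category of an endoscopic group. We give a short proof of their theorem, including the compatibility with standard, costandard and IC sheaves and with graded Hom spaces. All geometric calculations take place in semisimple rank one. The proof does not use the decomposition theorem, the purity of IC stalks, the coalgebra structure on the maximal IC sheaf, or the classification of Soergel bimodules.
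\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Monodromic Hecke categories}
Fix a split connected reductive group $G$ over $\FF_q$, a Borel subgroup $B$, a maximal torus $T\subset B$, and a rank one character sheaf $\cL$ on $T$. Mixed $\Ql$-complexes on $G$ that transform by $\cL$ under left and right translation by $B$ form a monoidal category $\DL$.

The roots $\alpha$ for which $(\alpha^\vee)^*\cL$ is trivial form a root system $\Phi_\cL$, with Weyl group $\WL$. The \emph{neutral block} $\DO\subset\DL$ consists of the complexes whose stalks vanish outside the double cosets $BwB$, $w\in\WL$. The \emph{endoscopic group} $H$ is the connected reductive group with maximal torus $T$ and roots $\Phi_\cL$. The roots of $B$ lying in $\Phi_\cL$ determine a Borel subgroup $B_H$, and we put $\cD_H=D^b_m(B_H\bs H/B_H)$. Our purpose is to give a simpler proof of the main theorem of \cite{LY}.

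\begin{theorem}[Lusztig--Yun; the full statement is Theorem \ref{th:main}]
The monoidal triangulated categories $\cD_H$ and $\DO$ are canonically equivalent. The equivalence respects standard, costandard and simple perverse sheaves.
\end{theorem}

\subsection{Remarks on the proof}
As in \cite{LY}, both categories are compared with bimodules over $R=\mathrm{H}^*_T(\pt)$ by the functor $\MM=\Homb(\Theta,-)$, where $\Theta$ is a shift of the IC sheaf of the longest element of $\WL$. The argument in \cite[\S\S3--9]{LY} develops pointwise purity and the combinatorics of all blocks. It makes $\Theta$ a coalgebra so that $\MM$ becomes monoidal, and matches IC sheaves with indecomposable Soergel bimodules. It then describes all pure complexes by bimodules with a Frobenius action, and recovers $\DO$ as a Verdier quotient of their homotopy category. The following three observations replace these steps.

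\begin{enumerate}
\item After conjugation by clean objects, a simple reflection $s$ of $\WL$ becomes a simple reflection of the Weyl group of $G$. So $A_s=\IC_s[-1]$ has the usual rank one properties, and we can work with words in the Coxeter group $\WL$ from the start (\S\ref{s:gen}).

\item The space $\MM(A_{s_1}\star\cdots\star A_{s_n})$ is a \emph{cyclic} module over $R^{\ot(n+1)}$, and its generator is unique up to a scalar. Computing it from the left or from the right must therefore give the same identification with a Bott--Samelson bimodule. This is all that monoidality requires (\S\ref{s:Soergel}).

\item The generator is fixed by Frobenius, so Frobenius acts by $q^n$ on $\Ext^{2n}$ between such products. It follows formally that $\DO$ is obtained from these products by extension of scalars to $D^b_m(\mathrm{Spec}\,\FF_q)$. All other Frobenius structures, semisimple or not, come from the scalars (\S\ref{s:equiv}).
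\end{enumerate}

The IC sheaves are matched only at the end, as images of maps from standard to costandard objects. Step (3) uses the $\infty$-categorical enhancement of derived categories, where \cite{LY} uses filtered derived categories and \cite[Appendix B]{BY}. From the theory of weights we need only that the six operations preserve mixed complexes, which is already needed to state the theorem. No result of \cite{LY} is assumed. We do not revisit the extension to other blocks or the applications, which are derived from the theorem in \cite[\S\S10--12]{LY}.

\subsection{Connection to earlier work}
The comparison with bimodules goes back to Soergel \cite{So}. The object $\Theta$, its rigidification and the functor $\MM$ are due to Lusztig and Yun. The rank one calculations that we recall are standard, and are essentially those of \cite[\S3 and Lemma 7.4]{LY}; see also \cite{MS}. Our proof of full faithfulness shortens the adjunction and support argument of \cite[7.9, 7.10]{LY}, using evenness as in \cite{JMW}. Conjugating an integral simple root to a simple root is a familiar device for which we claim no novelty; compare \cite{Li,DLYZ}. Normalizing maps by the vector $1\ot\cdots\ot1$ is common in Soergel calculus \cite{EW}. Step (3) is modeled on the work of Ho and Li \cite{HL}, who extend scalars in the other direction, from mixed sheaves to graded sheaves. Imai \cite{Im} gives a related reconstruction of the non-mixed Hecke category with trivial monodromy.

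Several other endoscopic equivalences are known. Li \cite{Li} and Sandvik \cite{Sa1} carry the method of \cite{LY} over to loop groups and to parity sheaves, and \cite{Sa2} gives a diagrammatic treatment. A second approach uses tilting objects in non-mixed categories with free or universal monodromy \cite{Go,Ta,EE,Et,DLYZ}. It allows more general coefficients, but one must first construct those categories, and returning to equivariant sheaves takes a further argument \cite[\S8]{DLYZ}. We stay with constructible equivariant sheaves throughout.

\subsection{Notation and conventions}

\subsubsection{Frobenius}
Put $k=\overline{\FF}_q$, $\pt=\mathrm{Spec}\,\FF_q$ and $\cV=D^b_m(\pt)$. We write $\Fr$ for the geometric Frobenius. Having chosen $q^{1/2}\in\Ql$, we let $(n/2)$ be the twist that multiplies $\Fr$ by $q^{-n/2}$, and set $\tw{n}=[n](n/2)$. A \emph{form} of a complex over $k$ is a mixed complex whose base change to $k$ is isomorphic to it.

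For mixed complexes $\cF,\cF'$, the group of morphisms over $\FF_q$ is $\hom(\cF,\cF')$, whereas $\Homb(\cF,\cF')=\bigoplus_n\Ext^n(\cF,\cF')$ is always computed over $k$. The latter is the cohomology of a bounded below mixed complex $\RHom(\cF,\cF')$ on $\pt$, and
\begin{equation}\label{inner}
\hom(\cF\ot V,\cF')=\hom(V,\RHom(\cF,\cF')),\qquad V\in\cV.
\end{equation}
In particular there are exact sequences \cite[5.1.2]{BBD}
\begin{equation}\label{HS}
0\to\Ext^{n-1}(\cF,\cF')_{\Fr}\to\hom(\cF,\cF'[n])\to\Ext^n(\cF,\cF')^{\Fr}\to0.
\end{equation}

\subsubsection{Group theory}
Let $\Phi\supset\Phi^+$ be the roots and positive roots of $G$, and $W$ its Weyl group, with length function $\ell$. We have $\Phi_{w\cL}=w\Phi_\cL$. The positive system $\Phi^+_\cL=\Phi_\cL\cap\Phi^+$ makes $\WL$ a Coxeter group, with simple reflections $S_\cL$, length function $\ell_\cL$ and longest element $w_\cL$. Elements of $S_\cL$ need not be simple in $W$.

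The ring $R=\mathrm{H}^*_{T_k}(\pt_k,\Ql)$ is a polynomial ring on generators of degree $2$, and $\Fr$ acts on its part of degree $2n$ by $q^n$. For $w\in W$ put $R(w)=(R\ot R)/(w(r)\ot1-1\ot r;\ r\in R)$.

\subsubsection{Categories}\label{sss:cat}
Our small stable and additive $\infty$-categories are idempotent complete. We use the following general facts.
\begin{enumerate}
\item[(a)] Pullback, $!$-direct image and external product of $\ell$-adic complexes on algebraic stacks lift to a lax symmetric monoidal functor from correspondences to stable $\infty$-categories (\cite{LZ}; see \cite[\S2]{HL} for mixed complexes).
\item[(b)] The forgetful functor from stable to additive $\infty$-categories has a symmetric monoidal left adjoint $K^b$. Its value on an ordinary additive category is the $\infty$-category of bounded complexes up to homotopy \cite[\S3]{LMRSW}.
\item[(c)] For an exact symmetric monoidal functor $\mathcal{A}\to\mathcal{B}$ of stable $\infty$-categories, the functor $(-)\ot_{\mathcal{A}}\mathcal{B}$ on module categories is a symmetric monoidal left adjoint to restriction. It commutes with ind-completion, and its values are generated by pure tensors under cones and summands \cite[\S\S4.5, 4.8]{HA}.
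\end{enumerate}

\section{Monodromic Hecke categories}\label{s:Hk}
This section fixes the definitions and recalls the basic convolution identities.

\subsection{The categories}
Let $\wt B\to B$ be the pullback of the Lang isogeny of $T$. Rank one character sheaves on $T$ correspond to characters of its kernel $T(\FF_q)$. For two such sheaves $\cL',\cL$, the category ${}_{\cL'}\cD_{\cL}$ is the direct summand of $D^b_m(\wt B\bs G/\wt B)$ on which $T(\FF_q)\times T(\FF_q)$ acts by the character of $\cL'\boxtimes\cL^{-1}$. We regard its objects as complexes on $G$ that are $(B,\cL')$-equivariant on the left and $(B,\cL)$-equivariant on the right. Direct image along the proper map $G\times^BG\to G$ defines the convolution
\[
\star:{}_{\cL''}\cD_{\cL'}\times{}_{\cL'}\cD_{\cL}\to{}_{\cL''}\cD_{\cL}.
\]
The unit $\delta\in\DL$ is the pullback of $\cL$ to $B$, extended by zero. We have $\Endb(\delta)=R$. The two equivariant structures make each $\Homb(\cF,\cF')$ an $R$-bimodule, in which $r\in R$ acts by composition with $r\star\id_{\cF'}$ and with $\id_{\cF'}\star r$.

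Since $\wt B\bs G/\wt B=(\pt/\wt B)\times_{\pt/G}(\pt/\wt B)$, fact \ref{sss:cat}(a) makes $D^b_m(\wt B\bs G/\wt B)$ a $\cV$-linear monoidal stable $\infty$-category. The category $\DL$ is cut out by the idempotent summand $\delta$ of its unit, and inherits this structure. The same constructions can be made over $k$.

\subsection{Strata}\label{ss:strata}
Let $i_w$ be the inclusion of $BwB$. This is a single $B\times B$-orbit, and the stabilizer of a lifting of $w$ is an extension of the torus $\Gamma(w)=\{(w(t),t)\}$ by a connected unipotent group. So the category attached to this stratum is zero unless $\cL'=w\cL$, and is then equivalent to $D^b_m(\pt/\Gamma(w))$. In that case there is, over $k$, a unique equivariant local system of rank one on the stratum. Let $C_w$ be its shift by $[\ell(w)]$, and normalize the perverse $t$-structure so that $C_w$ is perverse. As $i_w$ is affine, we get perverse sheaves
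\[
\D_w=i_{w!}C_w,\qquad \nb_w=i_{w*}C_w,\qquad \IC_w=\mathrm{Im}(\D_w\to\nb_w).
\]
The character sheaves are omitted from the notation. \emph{These symbols denote objects over $k$, and statements involving them are understood over $k$.} By adjunction,
\begin{equation}\label{orth}
\begin{gathered}
\Endb(\D_w)=\Endb(\nb_w)=\Homb(\D_w,\nb_w)=R(w),\\
\Homb(\D_v,\nb_w)=0\quad\text{if } v\ne w.
\end{gathered}
\end{equation}

Let $C$ be any form of $C_w$. Because $\Gamma(w)$ is connected, every mixed object on the stratum is a successive extension of objects $C\ot V$ with $V\in\cV$. The stratification now gives two facts.
\begin{enumerate}
\item[(i)] The objects of $\DO$ are the successive extensions of the $i_{w!}C\ot V$ with $w\in\WL$. In particular our neutral block is the one defined in \cite[\S4]{LY}.
\item[(ii)] The objects in perverse degrees $\le0$ are the successive extensions of the $i_{w!}C\ot V$ with $V\in\cV^{\le0}$. Those in degrees $\ge0$ are the successive extensions of the $i_{w*}C\ot V$ with $V\in\cV^{\ge0}$. The same holds over $k$.
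\end{enumerate}

\begin{lemma}\label{l:basic}
Let $\beta$ be a simple root of $\Phi$, with reflection $t$.
\begin{enumerate}
\item If $\ell(vw)=\ell(v)+\ell(w)$, then $\D_v\star\D_w\cong\D_{vw}$ and $\nb_v\star\nb_w\cong\nb_{vw}$.
\item We have $\D_t\star\nb_t\cong\delta$ and $\nb_t\star\D_t\cong\delta$.
\item Suppose $\beta\notin\Phi_\cL$, and take $\D_t,\nb_t$ with monodromy $\cL$ on one side. Then $\D_t\cong\nb_t$. Right convolution with this object is an equivalence taking $\D_w,\nb_w,\IC_w$ to $\D_{wt},\nb_{wt},\IC_{wt}$ for all $w\in W$. The same holds on the left, with $tw$ in place of $wt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication maps $BvB\times^BBwB$ isomorphically onto $BvwB$.

(2) Let $P=B\cup BtB$. The stalk of either product at $g\in P$ is the cohomology of a complex on $P/B\cong\PP^1$. If $g\notin B$, this complex is a shifted tame local system on $\PP^1-\{B,gB\}\cong\Gm$, extended by $!$ at one point and by $*$ at the other. Its cohomology vanishes, since a tame local system has the same cohomology on $\Gm$ as on a punctured disc at either end. If $g=1$, the complex is the extension by zero of $\Ql[2]$ from an affine line, and its cohomology is $\Ql$ in degree $0$. So the product is $\delta$.

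(3) In $\SL_2$, the matrix $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ with $x\ne0$ differs from $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\beta^\vee(x)$ by upper unipotent factors on the two sides. Hence the monodromy of $C_t$ around the smooth divisor $B\subset P$ is that of $(\beta^\vee)^*\cL^{\pm1}$ around $0$. It is nontrivial, so $\D_t\cong\nb_t$, and this object is invertible by (2). If $\ell(wt)>\ell(w)$, the claims about $\D_w$ and $\nb_w$ follow from (1). Otherwise write $\D_w\cong\D_{wt}\star\D_t$ and $\nb_w\cong\nb_{wt}\star\nb_t$, and use (2). By \ref{ss:strata}(ii) the equivalence is $t$-exact, so it takes the image of a nonzero map $\D_w\to\nb_w$ to $\IC_{wt}$.
\end{proof}

\section{Generators of the neutral block}\label{s:gen}
Here we show that the elements of $S_\cL$ behave like simple reflections. Proposition \ref{p:gen} contains all the remaining geometry that we need.

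\begin{prop}\label{p:gen}
Let $\alpha$ be a simple root of $\Phi_\cL$, let $s\in S_\cL$ be its reflection, and put $A_s=\IC_s[-1]$. The following hold over $k$, for $w\in\WL$.
\begin{enumerate}
\item The objects $\D_s$ and $\nb_s$ are mutually inverse under convolution. If $w\alpha>0$, then $\D_w\star\D_s\cong\D_{ws}$ and $\nb_w\star\nb_s\cong\nb_{ws}$.
\item There are distinguished triangles
\[
\D_s[-1]\to A_s\xrightarrow{\e_s}\delta\to,\qquad \delta[-2]\to A_s\to\nb_s[-1]\to.
\]
\item The object $A_s$ has a dual under convolution, isomorphic to $A_s[2]$.
\item If $w\alpha<0$, then $\IC_w\star\D_s\cong\IC_w[-1]$. Moreover there is an isomorphism of graded $R$-bimodules, natural in $\cF$,
\[
\rho_s:\Homb(\IC_w,\cF)\ot_{R^s}R\isom\Homb(\IC_w,\cF\star A_s),
\]
such that $(\id\star\e_s)\circ\rho_s(m\ot1)=m$. Symmetrically, if $w^{-1}\alpha<0$, there is a natural isomorphism
\[
\lambda_s:R\ot_{R^s}\Homb(\IC_w,\cF)\isom\Homb(\IC_w,A_s\star\cF)
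\]
such that $(\e_s\star\id)\circ\lambda_s(1\ot m)=m$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the height of $\alpha$ in $\Phi$, allowing $\cL$ to vary.

Suppose that $\alpha$ is not simple in $\Phi$. Choose a simple root $\beta$ of $\Phi$ with $\langle\alpha,\beta^\vee\rangle>0$, and let $t$ be its reflection. Then $\beta\notin\Phi_\cL$, since otherwise $\alpha$ and $\beta$ would be distinct simple roots of $\Phi_\cL$ with positive pairing. So $t\Phi^+_\cL=\Phi^+_{t\cL}$, and $t\alpha$ is a simple root of $\Phi_{t\cL}$ of smaller height. By Lemma \ref{l:basic}(3), conjugation by $\D_t$ is a monoidal equivalence from the category for $t\cL$ to the category for $\cL$, and it takes $\D_w,\nb_w,\IC_w$ to $\D_{twt},\nb_{twt},\IC_{twt}$. By \eqref{orth} it acts on $R=\Endb(\delta)$ through $t$. It therefore turns the statements for $(t\cL,t\alpha)$ into those for $(\cL,\alpha)$.

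Now suppose that $\alpha$ is simple in $\Phi$. Then (1) follows from Lemma \ref{l:basic}.

(2) Let $P=B\cup BsB$. Its Levi quotient is the quotient of $\SL_2\rtimes T$ by a copy of $\Gm$ that projects to $T$ by $\alpha^\vee$. The pullback of $\cL$ to $\SL_2\rtimes T$ is trivial on this $\Gm$, so it descends. Hence $\cL$ extends to a rank one character sheaf $\wt\cL$ on $P$. Since $P$ is smooth, $A_s$ is $\wt\cL$ extended by zero. The triangles are the two attached to the smooth divisor $B\subset P$.

(3) Let $\pi^*$ be the functor that forgets right $(P,\wt\cL)$-equivariance down to $(B,\cL)$-equivariance. Up to replacing $P$ and $B$ by finite central covers, this is pullback along the $\PP^1$-bundle $\pi:G/B\to G/P$. Thus we have adjoint pairs $(\pi^*,\pi_*)$ and $(\pi_*,\pi^*[2])$. Base change for $G/B\times_{G/P}G/B=G\times^BP/B$ gives
\begin{equation}\label{pushpull}
\cF\star A_s\cong\pi^*\pi_*\cF,
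\end{equation}
and $\id\star\e_s$ becomes the counit. In a monoidal stable $\infty$-category the objects with duals are closed under cones, so by (1) and (2) the object $A_s$ has a dual $A_s^\vee$. The functor $(-)\star A_s^\vee$ is right adjoint to $\pi^*\pi_*$, hence is $\pi^*\pi_*[2]$. Evaluating at $\delta$ gives $A_s^\vee\cong A_s[2]$.

(4) If $w\alpha<0$, then $BwB$ is open in $BwP$. The stabilizer in $B\times P$ of a lifting of $w$ is again an extension of $\Gamma(w)$ by a connected unipotent group. So $BwP$ carries a rank one local system that is $(B,\cL)$-equivariant on the left and $(P,\wt\cL)$-equivariant on the right. Middle extension commutes with smooth pullback, and thus $\IC_w\cong\pi^*K$ for some $K$.

The ring $R$ is free over $R^s=\mathrm{H}^*_{P_k}(\pt_k)$ with basis $1,\alpha$, and these classes restrict to a basis of the cohomology of each fiber of $\pi$. They therefore give an isomorphism $E\oplus E[-2]\cong\pi_*\pi^*E$ for every $E$, whose first component is the unit. For $E=K$ this shows that the counit $\IC_w\star A_s\to\IC_w$ is split, with fiber $\IC_w[-2]$. By (2) the fiber is also $\IC_w\star\D_s[-1]$, which proves the first claim. For $E=\pi_*\cF$ it shows that
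\[
\Homb(K,\pi_*\cF)\ot_{R^s}R\to\Homb(\pi^*K,\pi^*\pi_*\cF),\qquad f\ot r\mapsto\pi^*(f)\,r,
\]
is bijective. Using adjunction on the left and \eqref{pushpull} on the right, we obtain $\rho_s$ with the stated property. Exchanging left and right gives $\lambda_s$.
\end{proof}

\subsection{Rigidified objects}\label{ss:rig}
Let $K$ be a shift of some $\IC_w$ such that $\Homb(K,\delta)\cong R$ as a graded module. A \emph{rigidification} of $K$ is a form of $K$ together with a morphism to $\delta$ that is nonzero over $k$. One exists: take any form $K_0$, tensor it with the line $\Ext^0(K_0,\delta)$, and use \eqref{HS}. Between two rigidifications there is exactly one isomorphism over $k$ compatible with the maps to $\delta$. It is then fixed by $\Fr$. Since $\Ext^{-1}(K,K)$ and $\Ext^{-1}(K,\delta)$ vanish, \eqref{HS} shows that rigidifications are unique up to a unique isomorphism.

By Proposition \ref{p:gen}(2) and \eqref{orth}, this applies to $A_s$. From now on $(A_s,\e_s)$ denotes the rigidified object of $\DL$. This can change $\e_s$ only by a nonzero scalar, and we rescale $\rho_s,\lambda_s$ accordingly. For a word $\us=(s_1,\dots,s_n)$ in $S_\cL$, put
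\[
A_{\us}=A_{s_1}\star\cdots\star A_{s_n},\qquad \e_{\us}=\e_{s_1}\star\cdots\star\e_{s_n}:A_{\us}\to\delta.
\]
For $w\in\WL$ put $N_w=\nb_w[-\ell_\cL(w)]$. We call an object \emph{even} if, over $k$, it is a successive extension of objects $N_w[2m]$ with $w\in\WL$ and $m\in\ZZ$.

\begin{cor}\label{c:gen}
\begin{enumerate}
\item Each $A_{\us}$ is even.
\item Each $\Homb(A_{\us},A_{\ut})$ is concentrated in even degrees.
\item The objects $A_{\us}\ot V$, for $V\in\cV$, generate $\DO$ as a triangulated category. In particular $\DO$ is closed under convolution.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Proposition \ref{p:gen}(1),(2) give distinguished triangles
\begin{align*}
N_w[-2]\to N_w\star A_s\to N_{ws}\to&\qquad\text{if }\ell_\cL(ws)>\ell_\cL(w),\\
N_{ws}[-2]\to N_w\star A_s\to N_{w}\to&\qquad\text{if }\ell_\cL(ws)<\ell_\cL(w).
\end{align*}
So $(-)\star A_s$ preserves even objects, and $\delta=N_e$ is even.

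(2) By Proposition \ref{p:gen}(3) we may assume that $\us$ is empty. Then use (1) and \eqref{orth}.

(3) Let $\cD'$ be the category generated by these objects. It is closed under convolution and under tensoring with $\cV$. As in (1), $\D_w\star A_s$ is an extension of shifts of $\D_w$ and $\D_{ws}$, so $\cD'\subset\DO$. Conversely, the cone of $\e_s$ is a form of $\D_s$. Multiplying along a reduced word in $S_\cL$, we see that $\cD'$ contains a form of $\D_w$ for every $w\in\WL$. Now apply \ref{ss:strata}(i).
\end{proof}

\section{The Soergel functor}\label{s:Soergel}
In this section the morphisms between the objects $A_{\us}$ are computed, together with their convolution and their Frobenius action.

\begin{lemma}\label{l:Th}
Let $\Theta=\IC_{w_\cL}[-\ell_\cL(w_\cL)]$ and $\MM=\Homb(\Theta,-)$. Then $\MM(N_w)\cong R(w)$ as graded bimodules, for all $w\in\WL$.
\end{lemma}

\begin{proof}
For $w=w_\cL$ this is adjunction. If $\ell_\cL(ws)>\ell_\cL(w)$, Proposition \ref{p:gen}(1),(4) give isomorphisms of graded left $R$-modules
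\[
\MM(N_{ws})\cong\Homb(\Theta,N_w\star\nb_s[-1])\cong\Homb(\Theta\star\D_s[1],N_w)\cong\MM(N_w).
\]
So every $\MM(N_w)$ is a free left $R$-module on one generator of degree $0$. The action of $R\ot R$ on it factors through $\Endb(\nb_w)=R(w)$.
\end{proof}

\subsection{Cyclic vectors}
The case $w=e$ of the lemma shows that \S\ref{ss:rig} applies to $\Theta$. From now on $(\Theta,\e:\Theta\to\delta)$ denotes its rigidification, so that $\MM$ takes mixed objects to bimodules with a Frobenius action.

Let $\us=(s_1,\dots,s_n)$. We can insert a factor $\delta$ into $A_{\us}$ in $n+1$ places. This gives a ring homomorphism $R^{\ot(n+1)}\to\Endb(A_{\us})$, and hence an action of $R^{\ot(n+1)}$ on $\MM(A_{\us})$. The Bott--Samelson bimodule
\[
\bS(\us)=R\ot_{R^{s_1}}R\ot_{R^{s_2}}\cdots\ot_{R^{s_n}}R
\]
is a quotient ring of $R^{\ot(n+1)}$. Note that $\rho_s$ and $\lambda_s$ are available for $\MM$ and for every $s\in S_\cL$, because $w_\cL=w_\cL^{-1}$ makes all of $\Phi^+_\cL$ negative.

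\begin{lemma}\label{l:cyclic}
There is a unique $u_{\us}\in\MM(A_{\us})$ of degree $0$ with $\e_{\us}\circ u_{\us}=\e$. The map $b\mapsto b\cdot u_{\us}$ on $R^{\ot(n+1)}$ induces an isomorphism $\phi_{\us}:\bS(\us)\isom\MM(A_{\us})$. For $s\in S_\cL$ we have
\begin{equation}\label{leftright}
\phi_{\us s}=\rho_s\circ(\phi_{\us}\ot\id),\qquad \phi_{s\us}=\lambda_s\circ(\id\ot\phi_{\us}).
\end{equation}
\end{lemma}

\begin{proof}
For the empty word the first two claims follow from Lemma \ref{l:Th}. Assume them for $\us$, and consider the bijection
\[
\rho_s\circ(\phi_{\us}\ot\id):\bS(\us s)=\bS(\us)\ot_{R^s}R\isom\MM(A_{\us}\star A_s).
\]
The first $n+1$ copies of $R$ act through endomorphisms of $A_{\us}$, so this map is linear for them by naturality of $\rho_s$. It is linear for the last copy because $\rho_s$ is a bimodule map. The degree $0$ part of the source is spanned by $1\ot\cdots\ot1$. Its image $u$ satisfies $(\id\star\e_s)\circ u=u_{\us}$, hence $\e_{\us s}\circ u=\e$. This proves the first two claims for $\us s$, and the first formula. In the same way $\lambda_s\circ(\id\ot\phi_{\us})$ is $R^{\ot(n+2)}$-linear and takes $1\ot\cdots\ot1$ to a vector $u'$ with $\e_{s\us}\circ u'=\e$. By uniqueness $u'=u_{s\us}$, which gives the second formula.
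\end{proof}

Let $\BS_\cL$ be the graded monoidal category whose objects are the words in $S_\cL$, with morphism spaces $\Homb(A_{\us},A_{\ut})$ and with convolution as product. No signs intervene, by Corollary \ref{c:gen}(2). Let $\Bim$ have the same objects, with morphism spaces $\Homb_{R\ot R}(\bS(\us),\bS(\ut))$ and product $\ot_R$. It depends only on $R$ and $S_\cL$. For $f\in\Homb(A_{\us},A_{\ut})$ put
\[
\bS(f)=\phi_{\ut}^{-1}\circ\MM(f)\circ\phi_{\us}.
\]

\begin{theorem}\label{th:BS}
The functor $\bS:\BS_\cL\to\Bim$ is an isomorphism of graded monoidal categories. It is the identity on the ring $R$ of endomorphisms of the unit.
\end{theorem}

\begin{proof}
By \eqref{leftright} and the naturality of $\rho_s$ and $\lambda_s$, we have
\[
\bS(f\star\id_{A_s})=\bS(f)\ot\id,\qquad \bS(\id_{A_s}\star f)=\id\ot\bS(f).
\]
Iterating, and writing $f\star g=(f\star\id)\circ(\id\star g)$, we get $\bS(f\star g)=\bS(f)\ot\bS(g)$. So $\bS$ is monoidal. The claim about $R$ holds by construction.

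It remains to prove full faithfulness. By Proposition \ref{p:gen}(3), the word $(s)$ is self-dual in $\BS_\cL$, with unit and counit of degrees $2$ and $-2$. A monoidal functor preserves duality data. So $\bS$ intertwines the resulting bijections
\[
\Homb(A_{\us}\star A_s,A_{\ut})\cong\Homb(A_{\us},A_{\ut}\star A_s)[2]
\]
with the corresponding bijections in $\Bim$, and it suffices to consider morphisms out of $\delta$. By Corollary \ref{c:gen}(1), it is enough to show that
\[
\mu_\cF:\Homb(\delta,\cF)\to\Homb_{R\ot R}(R,\MM(\cF))
\]
is bijective for every even $\cF$.

This is clear for $\cF=\delta$. For $\cF=N_w$ with $w\ne e$, the source vanishes by \eqref{orth}. The target vanishes by Lemma \ref{l:Th}, since some $r\ot1-1\ot r$ is nonzero in the domain $R(w)$. Finally, let $\cF'\to\cF\to\cF''\to$ be a triangle of even objects. By \eqref{orth} and Lemma \ref{l:Th}, the functors $\Homb(\delta,-)$ and $\MM$ take even objects to evenly graded modules, so they take this triangle to short exact sequences. Thus $\mu$ maps a short exact sequence to a left exact sequence. If $\mu_{\cF'}$ and $\mu_{\cF''}$ are bijective, a diagram chase shows that $\mu_\cF$ is bijective too.
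\end{proof}

\begin{cor}\label{c:Fr}
Frobenius acts on $\Ext^{2m}(A_{\us},A_{\ut})$ by the scalar $q^m$.
\end{cor}

\begin{proof}
The maps $\e$ and $\e_{\us}$ are defined over $\FF_q$, so by uniqueness $\Fr$ fixes $u_{\us}$. As $u_{\us}$ generates $\MM(A_{\us})$ over $R^{\ot(n+1)}$, Frobenius acts on the degree $2m$ part of $\MM(A_{\us})$ by $q^m$. The same holds for $\ut$. So $\Fr$ acts by $q^m$ on linear maps $\MM(A_{\us})\to\MM(A_{\ut})$ of degree $2m$. The map $f\mapsto\MM(f)$ is $\Fr$-equivariant, and it is injective by Theorem \ref{th:BS}.
\end{proof}

\section{Equivalence for the neutral block}\label{s:equiv}
We now state the theorem in full and deduce it from Theorem \ref{th:BS}.

\subsection{Normalizations}
Let $w\in\WL$. In $\cD_H$, let $\D(w)_H$, $\nb(w)_H$ and $\IC(w)_H$ be the $!$-, $*$- and middle extensions of $\Ql\tw{\ell_\cL(w)}$ from $B_HwB_H$. On the side of $G$, following \cite[Definition 6.7]{LY}, put
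\[
C(w)^\dagger=i_w^*\Theta\tw{\ell_\cL(w)},
\]
and let $\D(w)^\dagger$, $\nb(w)^\dagger$ and $\IC(w)^\dagger$ be its three extensions. It will come out of the proof that $C(w)^\dagger$ is a form of $C_w$, so that the middle extension makes sense.

\begin{theorem}[{\cite[Theorem 9.2]{LY}}]\label{th:main}
There is a canonical equivalence of monoidal triangulated categories $\Psi:\cD_H\isom\DO$ with the following properties.
\begin{enumerate}
\item It is $t$-exact for the perverse $t$-structures, and for $w\in\WL$,
\[
\Psi(\D(w)_H)\cong\D(w)^\dagger,\quad \Psi(\nb(w)_H)\cong\nb(w)^\dagger,\quad \Psi(\IC(w)_H)\cong\IC(w)^\dagger.
\]
\item For $\cF,\cF'\in\cD_H$ there is a functorial isomorphism
\[
\Homb(\cF,\cF')\cong\Homb(\Psi\cF,\Psi\cF')
\]
of graded $R$-bimodules, compatible with $\Fr$.
\end{enumerate}
\end{theorem}

\subsection{Extension of scalars}\label{ss:ext}
Let $\cT\subset\cV$ be the full subcategory of finite sums of the objects $\Ql\tw{2m}$, $m\in\ZZ$. Let $\cP_\cL\subset\DO$ be the full subcategory of summands of finite sums of the objects $A_{\us}\tw{2m}$. For $X,Y\in\cP_\cL$, Corollaries \ref{c:gen}(2) and \ref{c:Fr} show that $\Ext^i(X,Y)$ vanishes for odd $i$, and that $\Fr$ acts on it by $q^{i/2}$ for even $i$. So \eqref{HS} gives
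\begin{equation}\label{discrete}
\hom(X,Y\tw{2m})=\Ext^{2m}(X,Y),\qquad \hom(X,Y[i])=0\quad\text{for }i<0.
\end{equation}
The second formula says that the mapping spaces of $\cP_\cL$ are discrete. The same is true of $\cT$, which is thus the ordinary symmetric monoidal category of finite-dimensional evenly graded vector spaces. Hence $\cP_\cL$ is an \emph{ordinary} $\cT$-linear monoidal category, with no higher coherence data. By the first formula, it is obtained from $\BS_\cL$ by formally adjoining even shifts of the grading, finite sums and summands.

By \ref{sss:cat}(b),(c), the inclusion of $\cP_\cL$ extends canonically to an exact $\cV$-linear monoidal functor
\begin{equation}\label{realize}
K^b(\cP_\cL)\ot_{K^b(\cT)}\cV\to\DO.
\end{equation}

\begin{prop}\label{p:ext}
The functor \eqref{realize} is an equivalence.
\end{prop}

\begin{proof}
By Corollary \ref{c:gen}(3) it suffices to prove full faithfulness. The source is generated by pure tensors, and the objects of $\cV$ have duals. So we need only compare the two groups $\hom(X,Y\ot V)$, for $X,Y\in\cP_\cL$ and $V\in\cV$. Put
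\[
E=\bigoplus_m\hom(X,Y\tw{2m})\ot\Ql\tw{-2m}.
\]

The functor $X\ot(-):\Ind K^b(\cT)\to\Ind K^b(\cP_\cL)$ has a right adjoint $h$. This adjoint preserves colimits because $X\ot(-)$ preserves compact objects. It is $K^b(\cT)$-linear because $K^b(\cT)$ is generated by invertible objects. We have $h(Y)=E$, as one sees by testing against the shifts of the objects of $\cT$: in $K^b(\cP_\cL)$ there are no maps between objects of $\cP_\cL$ placed in different degrees. A linear adjunction between colimit preserving functors remains an adjunction after extension of scalars. Therefore, in the source of \eqref{realize},
\[
\hom(X,Y\ot V)=\hom(\Ql,E\ot V).
\]
Only finitely many summands of $E$ contribute to the right side, since $V$ is bounded.

In the target, \eqref{inner} gives $\hom(X,Y\ot V)=\hom(\Ql,\RHom(X,Y)\ot V)$. The map between the two groups is induced by the tautological map $E\to\RHom(X,Y)$. By \eqref{discrete} and the vanishing of odd $\Ext$ groups, this map is an isomorphism on cohomology.
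\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Everything above applies to $H$ with the trivial character sheaf, and gives categories $\BS_H$ and $\cP_H$. The ring $R$ and the set of simple reflections are the same for $H$ as for $(G,\cL)$. So Theorem \ref{th:BS} gives $\BS_H\cong\Bim\cong\BS_\cL$, and \S\ref{ss:ext} turns this into a $\cT$-linear monoidal equivalence $\cP_H\cong\cP_\cL$. By Proposition \ref{p:ext} we obtain a $\cV$-linear monoidal equivalence
\[
\Psi:\cD_H\cong K^b(\cP_H)\ot_{K^b(\cT)}\cV\cong K^b(\cP_\cL)\ot_{K^b(\cT)}\cV\cong\DO.
\]
It is canonical, because the definition of $\bS$ involves only the pairs $(A_s,\e_s)$ and $(\Theta,\e)$, which are unique up to a unique isomorphism. It takes $(A_s,\e_s)$ for $H$ to $(A_s,\e_s)$ for $G$, since on both sides $\bS(\e_s)$ is the multiplication map $R\ot_{R^s}R\to R$.

We prove (2). By \eqref{inner}, the truncation $\tau_{\le m}\RHom(\cF,\cF')$ represents the functor $V\mapsto\hom(\cF\ot V,\cF')$ on $\cV^{\le m}$. A $\cV$-linear equivalence therefore identifies these truncations for all $m$, compatibly with identities and composition. Taking cohomology gives a functorial graded isomorphism $\Homb(\cF,\cF')\cong\Homb(\Psi\cF,\Psi\cF')$ that commutes with $\Fr$. An element $r\in R$ of degree $2m$ is a morphism $\delta\to\delta\tw{2m}$, and $\Psi$ preserves it by Theorem \ref{th:BS}. As $\Psi$ is monoidal, it also preserves $r\star\id_{\cF'}$ and $\id_{\cF'}\star r$. So our isomorphism is one of $R$-bimodules. Since it respects composition, objects that are isomorphic over $k$ have images that are isomorphic over $k$.

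We prove (1). The cone of $\e_s$ is a form of $\D_s$, and $\nb_s$ is inverse to $\D_s$. So $\Psi(\D(s)_H)$ and $\Psi(\nb(s)_H)$ are forms of $\D_s$ and $\nb_s$. Multiplying along a reduced word and using Proposition \ref{p:gen}(1), we find that $\Psi(\D(w)_H)$ and $\Psi(\nb(w)_H)$ are forms of $\D_w$ and $\nb_w$ for every $w\in\WL$. By \ref{ss:strata}(ii), $\Psi$ is $t$-exact as a functor to $\DL$.

Write $\Psi(\nb(w)_H)=i_{w*}C$, where $C$ is a form of $C_w$. The image under $\Psi$ of the natural map $\D(w)_H\to\nb(w)_H$ is nonzero over $k$, so it is an isomorphism on $BwB$. Together with $t$-exactness this gives
\begin{equation}\label{three}
\Psi(\D(w)_H)\cong i_{w!}C,\qquad\Psi(\nb(w)_H)\cong i_{w*}C,\qquad\Psi(\IC(w)_H)\cong i_{w!*}C.
\end{equation}

It remains to identify $C$ with $C(w)^\dagger$. The constant sheaf $\Ql\in\cD_H$ equals $\IC(w_\cL)_H\tw{-\ell_\cL(w_\cL)}$ and has a restriction map to $\delta$. By \eqref{three} and (2), $\Psi$ takes this pair to a rigidification of $\IC_{w_\cL}[-\ell_\cL(w_\cL)]$. Hence $\Psi(\Ql)\cong\Theta$. Now consider the restriction map $\Ql\tw{\ell_\cL(w)}\to\nb(w)_H$. It is a basis over $R(w)$ of the graded Hom space between these objects. By (2), so is its image $\Theta\tw{\ell_\cL(w)}\to i_{w*}C$. By adjunction we get a morphism $c:C(w)^\dagger\to C$ over $\FF_q$ that induces a bijection
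\[
R(w)=\Homb(C,C)\isom\Homb(C(w)^\dagger,C).
\]
So the cone $Z$ of $c$ satisfies $\Homb(Z,C)=0$. If $Z$ were nonzero, it would map nontrivially to its top perverse cohomology sheaf, suitably shifted, and over $k$ that sheaf is a sum of copies of $C$. Thus $Z=0$ and $c$ is an isomorphism. With \eqref{three}, this proves (1). \qed

\end{document}
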